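\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\ww}{\mathsf{w}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Singular relative Langlands duality for every root system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
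Chen and Venkatesh found two pairs of singular spaces, for groups of type $A_2$ and $A_1^3$, whose cuspidal periods are each other's nonlinear $L$-functions in large characteristic. We place these in a family of dual pairs, indexed by mutually polar cones of dominant weights, which exists for every root system. The period identities are proved in every characteristic and for all unramified automorphic forms, cuspidal or not. For groups with one-dimensional center we also prove a converse.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Singular dual pairs}
Let $G$ and $\check G$ be Langlands dual split reductive groups. In the picture of \cite{BZSV}, suitable $G$-spaces $X$ are paired with $\check G$-spaces $\check X$ in such a way that
\begin{equation}\label{intro}
\langle\theta_X,f\rangle\sim L(\check X,f)\quad\text{and}\quad\langle\theta_{\check X},f'\rangle\sim L(X,f')
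\end{equation}
for automorphic forms $f$ on $G$ and $f'$ on $\check G$ over a function field. Here $\theta_X$ is the theta series of $X$, and the Euler factors of $L(\check X,f)$ are traces of Satake parameters on $\CC[\check X]$.

Chen and Venkatesh \cite[Theorem 7.1]{CV} proved \eqref{intro} for two pairs of \emph{singular} spaces, which underlie integrals of Ginzburg and of Garrett. In both, $X$ is the affine closure of $T^0U^0\backslash G$, where $U^0$ is the kernel of the Whittaker homomorphism $U\to\mathbf G_a$ and $T^0$ is a one-dimensional torus, and $\check X$ is the analogous affine closure. Their theorem has three restrictions: the group is of type $A_2$ or $A_1^3$, the forms are cuspidal, and the characteristic is large. Our main result, Theorem \ref{main}, removes all three.

The starting point is to allow affine embeddings other than the affine closure. Let $\nu$ be a weight pairing to $1$ with every simple coroot, let $\check\nu$ be a coweight pairing to $1$ with every simple root, and suppose $\pr{\nu}{\check\nu}=1$. Take cones $\sigma\subset\check\nu^\perp$ of dominant weights and $\check\sigma\subset\nu^\perp$ of dominant coweights, each maximal subject to $\pr{\sigma}{\check\sigma}\le0$. Under a positivity condition that makes the spaces conical, the dual pair is given by
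\[
\CC[X]=\bigoplus_{\lambda\in\R_+\nu+\sigma}V_\lambda^*,\qquad
\CC[\check X]=\bigoplus_{\chi\in\R_+\check\nu+\check\sigma}V_\chi .
\]
We work with a slightly more general notion, a \emph{polar datum} (Definition \ref{datum}), and prove the following.

\begin{itemize}
\item Every polar datum gives a pair satisfying \eqref{intro}, over every finite field and for every unramified automorphic form. The implied constant is an explicit power of the discriminant, whose exponent is measured by the \emph{discrepancy} (Theorem \ref{main}).
\item For every root system with at least three positive roots there is a group carrying infinitely many such pairs, with both spaces singular, integral gradings and discrepancy zero (Proposition \ref{exist}). One may take $\mathrm{GL}_n\times\Gm^2$ for $n\ge3$, or $E_8\times\Gm^2$.
\item When the center is one-dimensional, as in \cite{CV}, polar data account for all dual pairs of normal conical embeddings of $T^0U^0\backslash G$ and $\check T^0\check U^0\backslash\check G$, under a natural sign condition (Theorem \ref{converse}).
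\item In that setting the two affine closures are dual only in types $A_2$, $B_2$, $G_2$ and $A_1^3$ (Proposition \ref{closures}). Types $B_2$ and $G_2$ require fractional gradings. They show that the convexity phenomenon of \cite[Remark 7.4]{CV} is not confined to the Ginzburg and Garrett cases.
\end{itemize}

\subsection{Beyond the cuspidal spectrum}
The duality of \cite{CV} is called \emph{weak} because it is tested only on cusp forms, which do not see the smaller orbits of $X$. We prove an identity of functions instead. Let $\WW_{\check X}$ be obtained by applying the $L$-function of $\check X$, viewed as a series of Hecke operators, to the Whittaker Poincar\'e series. Then
\begin{quote}
every denominator of a local $L$-factor of $\check X$ annihilates $\theta_X-\WW_{\check X}$.
\end{quote}
In particular this difference is spectrally supported on parameters whose Frobenius elements have non-isolated fixed points on $\check X$. The periods of Eisenstein series and of residual forms, which in general diverge, thereby acquire canonical values, and these values satisfy \eqref{intro}.

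Our results are numerical and concern everywhere unramified forms. We do not address the sheaf-theoretic conjectures of \cite{BZSV}. Since $L(\check X,f)$ need not continue to the whole plane, the identities are stated in a half-plane of twists; they persist wherever either side continues.

\subsection{Connection to earlier work}
The closest work is \cite{CV}. From it we take the normalizations, the computation of $T^0U^0$-invariants, and the principle that integrality on $X$ should match weights of functions on $\check X$. Chen \cite[Theorem 4.1]{toric} proved duality for affine toric varieties with dual cones. This is the case of Theorem \ref{main} in which $G$ is a torus, and our polarity is a nonabelian version of his. Cauchi, Chen and Gutierrez Terradillos \cite{CCG} treat one further singular pair, for tempered cusp forms on $\mathrm{GSO}_6$ and its dual; it unfolds to a Shalika model and is not in our family. Further candidates among nilcones are listed in \cite{nilcones}. For non-cuspidal periods in the smooth setting see, for instance, \cite{Li}.

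The interpretation of unfolding as a partial Fourier transform is from \cite[\S9.5]{SV}. Regularizing a theta integral by an operator at one place is an idea of Kudla and Rallis \cite{KR}, used with Hecke operators by Ichino \cite{Ichino}.

\subsection{Notation}
\subsubsection{Groups}
$G$ is a pinned split reductive group over $\Z$, with Borel subgroup $B=TU$ and simple roots $\Pi$. We write $\rho,\check\rho$ for the half sums of positive roots and coroots, and put
\[
a=\pr{\rho}{\check\rho},\qquad\uu=\dim U,\qquad\lambda^*=-w_0\lambda .
\]
For $u\in U$ and $\alpha\in\Pi$, let $u_\alpha$ be the $\alpha$-coordinate of $u$. The irreducible module of highest weight $\lambda$ in characteristic zero is $V_\lambda$, and $\mathsf V_\lambda\subset V_\lambda$ is the Weyl module over $\Z$ generated by a highest weight vector $v_\lambda$. Groups act on spaces on the right; a representation becomes a space by $xg:=g^{-1}x$. A sum over a cone means a sum over its lattice points.

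\subsubsection{Curves}
$F$ is the function field of a curve over $\mathbf F_q$, with adeles $\mathbb A$, completions $F_v\supset\OO_v\ni\varpi_v$ and residue cardinalities $q_v$. The discriminant is $\Delta=q^{2\,\mathrm{genus}-2}$. As in \cite{CV}, we fix a character $\psi$ of $\mathbb A/F$ and an idele $\partial^{1/2}$ such that $\psi$ has conductor $\partial^{-1}\OO$; thus $|\partial|=\Delta^{-1}$. Haar measures give mass one to integral points, so $\mathbb A/F$ has volume $\Delta^{1/2}$. Put $K_v=G(\OO_v)$ and $[G]=G_F\backslash G_{\mathbb A}/\prod K_v$. An \emph{automorphic form} is a Hecke eigenfunction of moderate growth on $[G]$. Its Satake parameters are written $A_v$.

\subsubsection{Hecke operators}
An element $h$ of the spherical Hecke algebra $\HH_v$ acts by $hf(g)=\int h(y)f(gy)\,dy$. Its transpose is $h'(y)=h(y^{-1})$. The Satake transform $\hat h(A)$, for $A\in\check T(\CC)$, is the eigenvalue of $h$ on the function $u\varpi_v^\chi k\mapsto q_v^{-\pr\rho\chi}\chi(A)$. We write $s_\chi$ for the character of the $\check G$-module $V_\chi$, and $\mathsf T_\chi\in\HH_v$ for the operator with Satake transform $s_\chi$.

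\section{Automorphic and spectral periods}

\subsection{The automorphic period}
By a \emph{conical $G$-space} we mean a normal affine $G$-variety $X$ over $\Q$ with a dense orbit $X^\bullet$, together with:
\begin{itemize}
\item a rational central cocharacter $\check\kappa$, the \emph{grading}, for which nonconstant homogeneous functions have positive degree;
\item a rational character $\eta$ of $G$ such that, for some $m\geq1$, $m\eta$ is the eigencharacter of an $m$-canonical form on $X^\bullet$.
\end{itemize}
In \cite{CV} both $\check\kappa$ and $\eta$ are integral. Fix an integral model and a nonempty $G$-stable open subset $\mathring X\subset X$, by default $X^\bullet$, and put
\[
\theta_X(g)=\Delta^{(\dim X-\dim G)/4}\,|\eta(g)|^{1/2}\sum_{x\in\mathring X(F)}\mathbf 1_{X(\OO)}(xg).
\]

Let $f$ be an automorphic form. Suppose that $h\in\bigotimes_v\HH_v$ acts on $f$ by a scalar $\hat h(f)\neq0$, and that $h'\theta_X$ is absolutely integrable against every right translate of $f$. We then define
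\[
\int^{\mathrm{reg}}\theta_Xf=\hat h(f)^{-1}\int_{[G]}(h'\theta_X)f .
\]
This does not depend on $h$: for two choices, Fubini's theorem gives
\[
\hat h_2(f)\int(h_1'\theta_X)f=\int(h_1'h_2'\theta_X)f=\hat h_1(f)\int(h_2'\theta_X)f.
\]
If $h=1$ is allowed, we recover the ordinary integral.

For a central cocharacter $\mu$, let $\zz_f(\mu)$ be the scalar by which $\mu(\partial^{-1/2})$ acts on $f$. Extend $\zz_f$ in any way to a homomorphism on rational central cocharacters; the choice will cancel. The \emph{automorphic period} is
\[
P_X(f)=\zz_f(\check\kappa)\int^{\mathrm{reg}}\theta_Xf .
\]
The first factor accounts for the translation by $\check\kappa(\partial^{1/2})$ which is built into the theta series of \cite{CV}.

\subsection{Whittaker normalization}
Put $\psi(u)=\psi(\sum_\alpha u_\alpha)$, and let $W_f(g)$ be the mean of $\psi(u)f(ug)$ over $U_F\backslash U_{\mathbb A}$. Set
\[
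\ww(f)=\Delta^{\uu/4-a}\,W_f(a_0),\qquad a_0=(2\check\rho)(\partial^{-1/2}).
\]
The Whittaker normalized forms of \cite{CV} are those with $\ww(f)=1$.

We use the Casselman--Shalika formula \cite{CS} in the form given in \cite{FGKV}. Let $W$ be a function on $G(F_v)/K_v$ with $W(ug)=\psi(u)^{-1}W(g)$, and let $b\in T(F_v)$ satisfy $\alpha(b)=\partial_v^{-1}$ for all $\alpha\in\Pi$. Then for dominant $\chi$,
\begin{equation}\label{CS}
(\mathsf T_\chi W)(b)=q_v^{\pr\rho\chi}\,W(b\varpi_v^\chi).
\end{equation}
For eigenfunctions this is the usual formula. The general case follows because the characters $s_\chi$ are linearly independent.

\subsection{The spectral period}
Let $(\check X,\kappa,\check\eta)$ be a conical $\check G$-space, with $\CC[\check X]=\bigoplus V_\chi^{\oplus m_\chi}$. Its grading $\kappa$ is a rational character of $G$. The \emph{spectral period} of \cite[\S3.2]{CV} is
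\[
L_{\check X}(f)=\zz_f(\check\eta)\,\Delta^{(\pr{\kappa}{\check\eta}-\dim\check X)/4}\prod_v\sum_\chi m_\chi\,q_v^{-\pr\kappa\chi/2}s_\chi(A_v).
\]
The product converges for the twist $f_s=f|\kappa|^s$ when $\mathrm{Re}(s)$ is large. We take $\zz_{f_s}(\mu)=\zz_f(\mu)\Delta^{s\pr\kappa\mu/2}$. Note that $\ww(f_s)=\ww(f)$.

\begin{defn}\label{dual}
The conical spaces $X$ and $\check X$ are \emph{numerically dual} if they have integral models with the following property, for some $\delta\in\Q$ called the discrepancy. For all curves over finite fields, outside finitely many characteristics, and for \emph{all} automorphic forms $f$ on $G$, the period $P_X(f_s)$ is defined for large $\mathrm{Re}(s)$ and
\begin{equation}\label{identity}
P_X(f_s)=\Delta^{\delta/4}\,\ww(f)\,L_{\check X}(f_s).
\end{equation}
We require the same, with a possibly different $\delta$, after exchanging $(G,X)$ and $(\check G,\check X)$.
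\end{defn}

The weak duality of \cite[Definition 4.1]{CV} asks for this identity only on Whittaker normalized tempered cusp forms.

\section{Geometry of the embeddings of $T^0U^0\backslash G$}

\subsection{Setup}
Fix a partition $\Pi=\Pi_1\sqcup\dots\sqcup\Pi_r$ into nonempty blocks. The case of \cite{CV} is $r=1$, and $r=0$ means that $G$ is a torus. Suppose given $\nu_i\in X^*(T)$ and $\check\nu_i\in X_*(T)$ with
\begin{equation}\label{nus}
\pr{\nu_i}{\check\alpha}=\pr{\alpha}{\check\nu_i}=\begin{cases}1&\alpha\in\Pi_i,\\0&\alpha\in\Pi\smallsetminus\Pi_i,\end{cases}
\qquad\pr{\nu_i}{\check\nu_j}=\delta_{ij}.
\end{equation}
Let $M\subset X^*(T)$ be the annihilator of the $\check\nu_i$, and $N\subset X_*(T)$ that of the $\nu_i$. These are dual lattices, and
\[
X^*(T)=M\oplus\bigoplus\Z\nu_i,\qquad X_*(T)=N\oplus\bigoplus\Z\check\nu_i .
\]
Let $M^+\subset M_\R$ and $N^+\subset N_\R$ be the cones of dominant elements. For $\sigma\subset M^+$ put
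\[
\sigma^\flat=\{\chi\in N^+:\pr\sigma\chi\le0\},
\]
and define $\check\sigma^\flat\subset M^+$ in the same way for $\check\sigma\subset N^+$.

\begin{defn}\label{datum}
A \emph{polar datum} consists of a partition and elements $\nu_i,\check\nu_i$ as above, together with:
\begin{itemize}
\item[(i)] rational polyhedral cones $\sigma\subset M^+$ and $\check\sigma\subset N^+$ with $\check\sigma=\sigma^\flat$ and $\sigma=\check\sigma^\flat$;
\item[(ii)] a rational character $\kappa$ of $G$ and a rational central cocharacter $\check\kappa$ with $\pr{\kappa}{\check\nu_i}=1$ and $\pr{\nu_i}{\check\kappa}=-1$, such that $\kappa>0$ on $\check\sigma\smallsetminus0$ and $\check\kappa<0$ on $\sigma\smallsetminus0$.
\end{itemize}
\end{defn}

We write $\nu=\sum\nu_i$, $\check\nu=\sum\check\nu_i$ and
\begin{gather*}
C=\sigma+\sum\R_+\nu_i,\qquad\check C=\check\sigma+\sum\R_+\check\nu_i,\\
\eta=\kappa+2\rho-2\nu,\qquad\check\eta=\check\kappa+2\check\nu-2\check\rho .
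\end{gather*}
The weight $\nu-\kappa\in M_\R$ is regular dominant and is negative on $\check\sigma\smallsetminus0$. Therefore
\begin{equation}\label{interior}
\nu-\kappa\text{ lies in the interior of }\sigma\subset M_\R .
\end{equation}

Define $\Psi:U\to\mathbf G_a^r$ by $\Psi_i(u)=\sum_{\alpha\in\Pi_i}u_\alpha$, and let $u_t\in U$ denote any lift of $t\in\mathbf G_a^r$. Put
\[
U^0=\ker\Psi,\qquad T^0=\prod\check\nu_i(\Gm),\qquad S=T^0U^0.
\]
Choose a finite set $I$ of nonzero generators of the monoid $\sigma\cap M$. With $f_\alpha$ the lowering operators, set
\[
x_0=\Big(\big(\textstyle\sum_{\alpha\in\Pi_i}f_\alpha v_{\nu_i}\big)_i,\ (v_\lambda)_{\lambda\in I}\Big)\ \in\ \mathsf V:=\bigoplus_i\mathsf V_{\nu_i}\oplus\bigoplus_{\lambda\in I}\mathsf V_\lambda .
\]
We define $X$ to be the closure over $\Z$ of the orbit of $x_0$. Thus $\Z[X]$ is the subring of $\Z[G]$ generated by the coordinates of $g^{-1}x_0$. We equip $X$ with $\check\kappa$ and $\eta$.

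The involution $*$ preserves dominance and negates central elements. Hence
\[
(\nu_i,\check\nu_i,\sigma,\check\sigma,\kappa,\check\kappa)\longmapsto(\check\nu_i^*,\nu_i^*,\check\sigma^*,\sigma^*,\check\kappa,\kappa)
\]
takes polar data for $G$ to polar data for $\check G$, and applying it twice gives the identity. We let $\check X$ be the space attached to this dual datum. Its grading is $\kappa$ and its character is $\check\eta$.

\subsection{Regular functions on $X$}
Call a weight $\lambda$ \emph{relevant} if $0\le\pr{\lambda}{\check\nu_i}\le\pr{\lambda}{\check\alpha}$ for all $i$ and all $\alpha\in\Pi_i$. The next lemma involves only the $\check\nu_i$. For $r=1$ it is \cite[Proposition 5.1]{CV}.

\begin{lem}\label{relevant}
$\Q[S\backslash G]=\bigoplus_{\lambda\text{ relevant}}V_\lambda^*$.
\end{lem}

\begin{proof}
Let $\xi$ be a lowest weight vector of $V_\lambda^*$. It generates $V_\lambda^*$ over $\mathrm{Lie}\,U$, with relations $e_\alpha^{\pr{\lambda}{\check\alpha}+1}\xi=0$ for $\alpha\in\Pi$. So $v\mapsto(u\mapsto\xi(uv))$ identifies $V_\lambda$ with the polynomials on $U$ killed by these powers of the $e_\alpha$, acting by left translation. In this model $U$ acts by right translation, and $t\in T$ sends $p(u)$ to $\lambda(t)p(t^{-1}ut)$.

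The $U^0$-invariants are the polynomials in the $\Psi_i$ of degree at most $\min_{\alpha\in\Pi_i}\pr{\lambda}{\check\alpha}$ in each $\Psi_i$. The only monomial that $T^0$ can fix is $\prod\Psi_i^{\pr{\lambda}{\check\nu_i}}$.
\end{proof}

We will use three standard facts, valid over any field $k$ (see \cite[II.2.13, II.8.3, II.8.5]{Jantzen} and \cite{RR}). Here $\lambda,\mu$ are dominant, and $H_\lambda$ is the space of $p\in k[G]$ with $p(bg)=\lambda(b)^{-1}p(g)$ for $b\in B$.
\begin{itemize}
\item The coordinates of $g^{-1}v_\lambda\in\mathsf V_\lambda\otimes k$ form a basis of $H_\lambda$.
\item $H_\lambda H_\mu=H_{\lambda+\mu}$.
\item The orbit map embeds $G/P_\lambda$ as a closed subscheme of $\mathbf P(\mathsf V_\lambda\otimes k)$, where $P_\lambda$ is the standard parabolic subgroup attached to $\lambda$.
\end{itemize}

\begin{prop}\label{functions}
For every field $k$, the fiber $X_k$ is the reduced closure of the orbit of $x_0$, and this orbit $X^\bullet$ is isomorphic to $S\backslash G$. The variety $X_\Q$ is normal and conical, and
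\[
\Q[X]=\bigoplus_{\lambda\in C}V_\lambda^*,\qquad\Q[\check X]=\bigoplus_{\chi\in\check C}V_\chi .
\]
\end{prop}

\begin{proof}
By \eqref{interior}, $I$ generates the group $M$ and $\bigcap_{\lambda\in I}P_\lambda=B$. So the stabilizer scheme of $(v_\lambda)_{\lambda\in I}$ is $T^0U$. The torus $T^0$ fixes $f_\alpha v_{\nu_i}$ for $\alpha\in\Pi_i$, and
\begin{equation}\label{Uaction}
u\,f_\alpha v_{\nu_i}=f_\alpha v_{\nu_i}+u_\alpha v_{\nu_i}.
\end{equation}
Hence the stabilizer scheme of $x_0$ is $S$. The coordinates on $\mathsf V$ have positive degree by Definition \ref{datum}(ii), so $X$ is conical and each graded piece $\Z[X]_d$ is free of finite rank.

Suppose $V_\lambda^*\subset\Q[X]$. Then $\lambda$ is relevant, which means that $\lambda=\sum n_i\nu_i+\lambda'$ with $n_i\ge0$ and $\lambda'\in M^+$. Also $V_\lambda$ occurs in a tensor power of $\mathsf V_\Q$, so $\lambda$ is an element of $C$ minus a sum of positive roots. Thus $\lambda\le0$ on $\check\sigma$, and $\lambda'\in\check\sigma^\flat=\sigma$. By Lemma \ref{relevant},
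\begin{equation}\label{rank}
\operatorname{rank}\Z[X]_d\le\sum_{\lambda\in C,\ -\pr{\lambda}{\check\kappa}=d}\dim V_\lambda .
\end{equation}

Now let $R\subset k[G]$ be the image of $\Z[X]\otimes k$. For $p\in R$, view $p(u_tg)$ as a polynomial in $t$ with coefficients in $k[G]$, and take its lexicographically leading term. By \eqref{Uaction}, the leading terms of the coordinates on $\mathsf V_{\nu_i}$ span $t_iH_{\nu_i}$. Those of the coordinates on $\mathsf V_\lambda$, $\lambda\in I$, span $H_\lambda$. Multiplying, the span of the leading terms of $R$ contains $\prod t_i^{\pr{\lambda}{\check\nu_i}}H_\lambda$ for every weight $\lambda\in C$.

So $\dim R_d$ is at least the right side of \eqref{rank}. It follows that \eqref{rank} is an equality and that $\Z[X]\otimes k\to R$ is an isomorphism. Finally, $\Q[X]^U$ is the algebra of a saturated monoid, so $X_\Q$ is normal \cite[Appendix D]{Timashev}. The formula for $\check X$ follows from $V_{\chi^*}^*=V_\chi$.
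\end{proof}

\begin{rem}
The proof shows that $\Z[X]=\Q[X]\cap\Z[G]$, so the model does not depend on $I$. The choice of model matters at small primes. In the Garrett case $X_\Q$ is the zero locus of Cayley's hyperdeterminant. That polynomial is a square modulo $2$, so the hypersurface it defines over $\Z$ is not our $X$.
\end{rem}

\subsection{A toric slice}
For $\alpha\in\Pi_i$ let $\epsilon_\alpha=\nu_i-\alpha\in M$ be the weight of $f_\alpha v_{\nu_i}$. Call distinct simple roots \emph{linked} if they are adjacent or lie in the same block. Then
\begin{equation}\label{eps}
\pr{\epsilon_\alpha}{\check\alpha}=-1,\qquad\pr{\epsilon_\alpha}{\check\beta}\ge0\ \text{ for }\beta\ne\alpha,
\end{equation}
and the inequality is strict exactly when $\alpha$ and $\beta$ are linked. Let $\mathfrak c\subset M_\R$ be the cone generated by $\sigma$ and the $\epsilon_\alpha$. It is nonpositive on $\check\sigma$, so the equality $\sigma=\check\sigma^\flat$ gives
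\begin{equation}\label{dom}
\mathfrak c\cap M^+=\sigma .
\end{equation}

Let $Y\subset X_k$ be the closure of the $B$-orbit of $x_0$. Its points have the form
\[
y=\Big(\big(c_iv_{\nu_i}+\textstyle\sum_{\alpha\in\Pi_i}c_\alpha f_\alpha v_{\nu_i}\big)_i,\ (c_\lambda v_\lambda)_{\lambda\in I}\Big).
\]
By \eqref{Uaction} we have $Y=\mathbf A^r\times Y'$, where $\mathbf A^r$ has coordinates $c_i$, and $Y'=\overline{Tx_0}$ has coordinates $c_\alpha,c_\lambda$. Since $G/B$ is proper, $X(\bar k)=G(\bar k)Y(\bar k)$.

\begin{lem}\label{normal}
The toric variety $Y'$ is normal.
\end{lem}

\begin{proof}
We must show that $I$ and the $\epsilon_\alpha$ generate the monoid $\mathfrak c\cap M$. If $\lambda\in\mathfrak c\cap M$ is dominant, use \eqref{dom}. Otherwise $\pr{\lambda}{\check\alpha}\le-1$ for some $\alpha$. By \eqref{eps}, $\epsilon_\alpha$ then has coefficient at least $1$ in any expression of $\lambda$ as a nonnegative combination of the generators. So $\lambda-\epsilon_\alpha\in\mathfrak c$. This step lowers $-\pr{\lambda}{\check\kappa}\ge0$ by $1$, and we conclude by induction.
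\end{proof}

\begin{lem}
$(X_\Q,\check\kappa,\eta)$ is a conical $G$-space. If $\kappa$ is integral, the volume form with eigencharacter $\eta$ is regular on the smooth locus of $X_\Q$.
\end{lem}

\begin{proof}
The cocharacter $\check\nu_i$ acts on the determinant of the tangent space at $x_0$ with weight $\pr{2\rho}{\check\nu_i}-1=\pr{\eta}{\check\nu_i}$. This gives the eigenform on $X^\bullet$.

It suffices to check regularity in codimension one on the proper birational model $Y\times^BG$, which is covered by translates of $Y\times U^-$. On the open subset $T\times U^-$ the form is a constant multiple of $(2\rho-\eta)(t)^{-1}d^\times t\,du$. The monomials $\lambda(t)^{-1}$ are regular on $Y$ for $\lambda\in C$, and $2\rho-\eta=\nu+(\nu-\kappa)$ is interior to $C$ by \eqref{interior}. So the coefficient vanishes on every toric divisor of $Y$, cancelling the simple pole of $d^\times t$.
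\end{proof}

\subsection{Rational points on the smaller orbits}
The next result controls the smaller orbits. We need it over imperfect fields of any characteristic.

\begin{prop}\label{dense}
For every field $k$ we have $X(k)=G(k)Y(k)$. If $k$ is a local field, then $X^\bullet(k)$ is dense in $X(k)$.
\end{prop}

\begin{proof}
Over a local field, the rational points of the open orbit of a normal split toric variety are dense in all its rational points. So the second claim follows from the first and Lemma \ref{normal}.

Let $x\in X(k)$. Write $x=gy$ over $\bar k$, with $y\in Y$ chosen so that $\Theta=\{\alpha:c_\alpha\ne0\}$ is as small as possible. Among the coordinates $c_\alpha,c_\lambda$ of $y$, the nonzero ones are those whose weights lie on some face $\mathfrak f$ of $\mathfrak c$. Let $\Omega$ be the set of $\alpha\in\Pi$ such that $\check\alpha$ is orthogonal to $I\cap\mathfrak f$. By \eqref{dom},
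\begin{center}
$(*)$\quad a dominant element of $\mathfrak f$ is orthogonal to $\check\alpha$ for all $\alpha\in\Omega$.
\end{center}
We draw three conclusions, using \eqref{eps}.
\begin{itemize}
\item[(a)] A root $\beta\in\Theta\smallsetminus\Omega$ is linked to no element of $\Omega$. To see this, apply $(*)$ to $\lambda+\epsilon_\beta$, where $\lambda\in I\cap\mathfrak f$ and $\pr{\lambda}{\check\beta}>0$.
\item[(b)] Suppose $\alpha,\beta\in\Theta\cap\Omega$ are linked; we call $\{\alpha,\beta\}$ a \emph{pair}. Applying $(*)$ to $\epsilon_\alpha+\epsilon_\beta$ gives $\pr{\epsilon_\alpha}{\check\beta}=\pr{\epsilon_\beta}{\check\alpha}=1$, and shows that neither root is linked to a third element of $\Omega$. By (a), neither is linked to a third element of $\Theta$.
\item[(c)] Every $\alpha\in\Theta\cap\Omega$ belongs to a pair. If not, then by (a) it is linked to no element of $\Theta$. Say $\alpha\in\Pi_i$. The root $\SL_2$ of $\alpha$ fixes all components of $y$ except the $i$th, which lies in its standard representation. So it moves $y$ to the point with $(c_i,c_\alpha)=(1,0)$ and the other coordinates unchanged. That point is in $Y$, since setting $c_\alpha=0$ is a limit along $\check\alpha$ in $Y'$. This contradicts the minimality of $\Theta$.
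\end{itemize}
In particular a root $\alpha\in\Omega\smallsetminus\Theta$ is linked to no element of $\Theta$. If it lies in $\Pi_i$, the $i$th component of $y$ is therefore $c_iv_{\nu_i}$. If moreover $c_i=0$, the root $\SL_2$ of $\alpha$ fixes $y$.

Let $Q\supset B$ be the stabilizer of the lines through those components of $y$ that are nonzero highest weight vectors. The corresponding components of $x$ are $k$-rational, so $gQ$ is a $k$-point of $G/Q$. After translating $x$ by $G(k)$ we may assume $g\in Q(\bar k)$.

The simple roots of the Levi subgroup of $Q$ are the pairs, together with some roots, orthogonal to all pairs, whose $\SL_2$ fixes $y$. Let $G_{\alpha\beta}$ be the simply connected group attached to a pair. Then $x=g_1y_1$ with $g_1\in\prod G_{\alpha\beta}(\bar k)$ and $y_1\in B(\bar k)y\subset Y(\bar k)$. The group $G_{\alpha\beta}$ moves only the components indexed by the blocks of $\alpha$ and $\beta$, and different pairs involve different blocks. By (b) there are two possibilities.
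\begin{itemize}
\item The roots are orthogonal and lie in one block. Then $\SL_2\times\SL_2$ acts on $2\times2$ matrices, preserving the determinant.
\item The roots span an $A_2$ and lie in different blocks. Then $\SL_3$ acts on $\mathbf A^3\oplus(\mathbf A^3)^*$, preserving the pairing.
\end{itemize}
In either case the invariant takes the value $\pm c_\alpha c_\beta\ne0$ at $y_1$. This value lies in $k$, being also the value at $x$. Using the Borel subgroup of $G_{\alpha\beta}$, we may arrange that $c_\alpha=1$ and that the highest weight coordinates in these components vanish. Once this is done for every pair, $y_1$ is $k$-rational. In both representations $G_{\alpha\beta}(k)$ is transitive on the $k$-points of each nonzero level set of the invariant. Hence $x\in G(k)y_1$.
\end{proof}

\section{Examples}\label{examples}

In this section $r=1$ and $\uu\ge3$. Since $2a$ is the sum of the heights of the positive roots, the second condition is equivalent to $a>1$.

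\begin{lem}\label{singular}
Under these assumptions $X_\Q$ and $\check X_\Q$ are singular.
\end{lem}

\begin{proof}
The variety $X$ contains the line through $v_\nu$, so $V_\nu^*$ injects into the cotangent space at the vertex. If $X$ were smooth, the projection $X\to V_\nu$ would be dominant. But its image lies in the $G$-translates of the $B$-stable span of $v_\nu$ and the $f_\alpha v_\nu$. So the image has dimension at most $2\uu+1<2^{\uu}=\dim V_\nu$.
\end{proof}

\subsection{Every root system}
Let $G_{\mathrm{sc}}$ be semisimple and simply connected, and let $\Gm$ act on it through $\check\rho$. The group $G_{\mathrm{sc}}\rtimes\Gm$ has maximal torus $T_{\mathrm{sc}}\times\Gm$, and \eqref{nus} holds for $\nu=(\rho,1)$ and $\check\nu=(0,1)$. So a group $G_0$ as in the next proposition exists for every root system with $\uu\geq3$. Other examples are $\mathrm{GL}_n$, $\mathrm{GSp}_{2n}$, $G_2$, $F_4$ and $E_8$.

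\begin{prop}\label{exist}
Suppose $G_0$ has a weight $\nu_0$ pairing to $1$ with all simple coroots and a coweight $\check\nu_0$ pairing to $1$ with all simple roots. For every integer $e\ge0$, the group $G=G_0\times\Gm^2$ has infinitely many polar data with $\kappa,\check\kappa$ integral and $\pr{\kappa}{\check\kappa}=e$, whose spaces $X$ are pairwise non-isomorphic $G$-varieties.
\end{prop}

For $e=\dim B-2$ the discrepancy in Theorem \ref{main} is zero.

\begin{proof}
Take
\[
\nu=(\nu_0;0,1),\quad\check\nu=(\check\nu_0;1,1-\pr{\nu_0}{\check\nu_0}),\quad\kappa=(0;1,0),\quad\check\kappa=(0;e,-1).
\]
Then $p=\nu-\kappa\in M$ and $\check p=\check\nu+\check\kappa\in N$ are regular dominant, and $\pr{p}{\check p}=-1-e<0$. Note that $p=-\kappa$ on $N$ and $\check p=\check\kappa$ on $M$.

Let $\lambda_0\in M^+$ be rational with $\pr{\lambda_0}{\check\kappa}<0$. Choose a rational polyhedral cone $\sigma_0\subset M^+$ containing $\lambda_0$ and a neighborhood of $p$, with $\check p<0$ on $\sigma_0\smallsetminus0$. Put $\check\sigma=\sigma_0^\flat$ and $\sigma=\check\sigma^\flat\supset\sigma_0$. Then $\sigma^\flat=\check\sigma$. The cones $\sigma$ and $\check\sigma$ contain neighborhoods of $p$ and $\check p$, and this gives the strict inequalities of Definition \ref{datum}(ii).

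The center has dimension at least $2$, so $M^+$ contains a line. Adding a multiple of $p$ to a suitable vector on that line gives a nonzero rational $\lambda_1\in M^+$ with $\pr{\lambda_1}{\check\kappa}=0$. It lies in none of the closed cones $\sigma$, but it is a limit of admissible vectors $\lambda_0$. So infinitely many $\sigma$ occur. By Proposition \ref{functions} they give non-isomorphic spaces.
\end{proof}

\subsection{Affine closures}
Suppose the center of $G$ is one-dimensional and $\nu,\check\nu$ satisfy \eqref{nus}. The equalities in Definition \ref{datum}(ii) force
\[
\kappa=\frac{\rho-\nu}{a-1},\qquad\check\kappa=\frac{\check\nu-\check\rho}{a-1},\qquad\pr{\kappa}{\check\kappa}=\frac1{a-1}.
\]
The inequalities are then automatic: $\kappa=\rho/(a-1)$ on $N$, $\check\kappa=-\check\rho/(a-1)$ on $M$, and neither lattice contains a nonzero central element. In particular we may take $\sigma=M^+$, for which $X$ is the affine closure of $S\backslash G$. So by Theorem \ref{main} this affine closure has a dual in every type.

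\begin{prop}\label{closures}
For $\sigma=M^+$, the space $\check X$ is the affine closure of its open orbit if and only if $G$ has type $A_2$, $B_2$, $G_2$ or $A_1^3$.
\end{prop}

\begin{proof}
The condition is $\pr{M^+}{N^+}\le0$. Since $N^+$ is cut out by the inequalities $\epsilon_\alpha\le0$, it says that $M^+$ lies in the cone generated by the $\epsilon_\alpha$. This is the convex hull property of \cite[\S7.1]{CV}.

Pairing with the simple coroots identifies $M^+$ with the positive orthant. It identifies the $\epsilon_\alpha$ with the rows of $E=\mathsf J-\mathsf A$, where $\mathsf A$ is the Cartan matrix and all entries of $\mathsf J$ are $1$. The entries of $\mathsf A^{-1}$ sum to $a$, so $\det(-E)=(1-a)\det\mathsf A\neq0$. The condition is therefore that $E^{-1}$ have nonnegative entries.

The diagonal entries of $E^{-1}$ are
\[
\frac{(1-a')\det\mathsf A'}{(a-1)\det\mathsf A},
\]
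where the primes refer to the diagram with one node deleted. So every such diagram must be $A_1$ or $A_1^2$, which leaves the four listed types. Conversely, $E^{-1}=\frac12(\mathsf J-\mathrm{Id})$ for $A_1^3$. For a rank two diagram with an $m$-fold edge, in a suitable ordering,
\[
E^{-1}=\frac1{2m+1}\begin{pmatrix}1&2\\m+1&1\end{pmatrix}.\qedhere
\]
\end{proof}

In types $A_2$, $A_1^3$, $B_2$, $G_2$ the number $\pr{\kappa}{\check\kappa}$ equals $1$, $2$, $2/5$, $1/7$. The first two types contain the Ginzburg and Garrett pairs. They are the only ones among the four in which both gradings can be integral.

\section{Unfolding to the Whittaker model}\label{unfolding}

Fix any polar datum. We view the $L$-function of $\check X$ as a formal series of Hecke operators, graded by $\kappa$:
\[
\LL=\prod_v\LL_v,\qquad\LL_v=\sum_{\chi\in\check C}q_v^{-\pr\kappa\chi/2}\,\mathsf T_\chi .
\]
Call $h\in\HH_v$ a \emph{denominator} if $h\LL_v\in\HH_v$. Let $\zeta$ be the central element $(2\check\nu-2\check\rho)(\partial^{-1/2})$, acting on functions by translation. Define a function $\WW_{\check X}$ on $[G]$ by
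\begin{equation}\label{Wdef}
\int_{[G]}\WW_{\check X}\,f=\ww(\zeta\LL f)\quad\text{for all compactly supported }f .
\end{equation}
Only finitely many terms of $\LL$ contribute, because $\mathsf T_\chi$ is supported where $|\kappa|=q_v^{-\pr\kappa\chi}$.

\begin{thm}\label{main}
The spaces $X$ and $\check X$ attached to a polar datum are numerically dual, with no excluded characteristic. The discrepancy in both directions is
\[
\delta=\dim B-2r-\pr{\kappa}{\check\kappa}.
\]
More precisely, the following hold for every curve over every finite field and every choice of $\mathring X$, including $\mathring X=X$.
\begin{itemize}
\item[(a)] If $h\in\HH_v$ is a denominator, then $h'\theta_X=h'\WW_{\check X}$.
\item[(b)] If $A\in\check T(\CC)$ and $A\cdot\kappa(q_v^{-1/2})$ fixes only the vertex of $\check X$, there is a denominator $h\in\HH_v$ with $\hat h(A)\ne0$.
\item[(c)] The identity \eqref{identity} holds for every automorphic form $f$ when $\mathrm{Re}(s)$ is large.
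\item[(d)] If $f$ is cuspidal and $\mathring X=X^\bullet$, no Hecke operator is needed. The integral of $\theta_Xf_s$ over each fiber of the degree map $g\mapsto(|\mu(g)|)_{\mu\in X^*(G)}$ is a finite sum, and for large $\mathrm{Re}(s)$ the sum over fibers converges absolutely to $\int^{\mathrm{reg}}\theta_Xf_s$.
\end{itemize}
\end{thm}

In the Ginzburg and Garrett cases $\delta$ equals $6-2-1=3$ and $7-2-2=3$. There the cuspidal integrals for $\mathring X=X\smallsetminus0$ converge absolutely by the argument of \cite[Lemma 2.3]{CV}, so we recover \cite[Theorem 7.1]{CV}.

Since $\check X$ also comes from a polar datum, whose dual is the original one, it is enough to prove (a)--(d).

\subsection{The local computation}
Fix a place $v$ and put $\phi_v(g)=|\eta(g)|^{1/2}\mathbf 1_{X(\OO_v)}(x_0g)$. By \eqref{Uaction}, the point $x_0u_t\varpi_v^\chi$ has coordinates
\[
c_i=-t_i\varpi_v^{-\pr{\nu_i}{\chi}},\qquad c_\alpha=\varpi_v^{-\pr{\epsilon_\alpha}{\chi}},\qquad c_\lambda=\varpi_v^{-\pr\lambda\chi}.
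\]
Let $\chi_N$ be the projection of $\chi$ to $N$. Then $-\pr{\epsilon_\alpha}{\chi}=\pr{\alpha}{\chi_N}$ and $\pr\lambda\chi=\pr{\lambda}{\chi_N}$. Since $\check\sigma=\sigma^\flat$,
\begin{equation}\label{integral}
x_0u_t\varpi_v^\chi\in X(\OO_v)\iff\chi_N\in\check\sigma\ \text{ and }\ v(t_i)\ge\pr{\nu_i}{\chi}\text{ for all }i .
\end{equation}

For $z\in F_v^r$ define
\[
J_z\phi_v(g)=\int_{F_v^r}\phi_v(u_tg)\,\psi(-z\cdot t)\,dt,\qquad J=J_{(1,\dots,1)}.
\]
The integrand has compact support. Put $\tau_z=\prod\check\nu_i(z_i)$ when all $z_i\neq0$. Changes of variable give
\begin{equation}\label{equiv}
\begin{aligned}
J_z\phi_v(ug)&=\psi(z\cdot\Psi(u))\,J_z\phi_v(g),\\
J\phi_v(\tau_zg)&=|\eta(\tau_z)|^{1/2}\,|z_1\cdots z_r|\,J_z\phi_v(g).
\end{aligned}
\end{equation}
The same holds for $h'\phi_v$, which is a finite combination of right translates of $\phi_v$.

\begin{lem}\label{local}
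Let $b_v=\check\nu(\partial_v^{-1})$. For $W$ as in \eqref{CS}, compactly supported modulo $U(F_v)$,
\[
\int_{U(F_v)\backslash G(F_v)}J\phi_v\cdot W=|(\kappa/2-\rho)(b_v)|\,(\LL_vW)(b_v).
\]
\end{lem}

\begin{proof}
By \eqref{integral}, $J\phi_v(b_v\varpi_v^\chi)$ vanishes unless $\chi_N\in\check\sigma$. In that case we integrate $\psi(-\sum t_i)$ over $\prod_i\partial_v^{-1}\varpi_v^{\pr{\nu_i}{\chi}}\OO_v$. The result is the volume $|\nu(b_v\varpi_v^\chi)|$ if all $\pr{\nu_i}{\chi}\ge0$, and zero otherwise. As $\nu+\eta/2=\rho+\kappa/2$, we find
\[
J\phi_v(b_v\varpi_v^\chi)=\mathbf 1_{\check C}(\chi)\,|(\rho+\kappa/2)(b_v\varpi_v^\chi)| .
\]
The double coset of $t\in T(F_v)$ has measure $|2\rho(t)|^{-1}$ in $U\backslash G$. Now apply \eqref{CS}.
\end{proof}

For $h\in\HH_v$ put
\[
\Phi_h(x)=\int h(y)\,|\eta(y)|^{-1/2}\,\mathbf 1_{X(\OO_v)}(xy^{-1})\,dy .
\]
This is a locally constant function on $X(F_v)$. Replacing $\mathbf 1_{X(\OO_v)}$ by $\Phi_h$ turns $\phi_v$ into $h'\phi_v$ and $\theta_X$ into $h'\theta_X$.

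\begin{prop}\label{kill}
Let $h$ be a denominator. Then $J_z(h'\phi_v)=0$ whenever some $z_i=0$, and $\Phi_h$ vanishes outside $X^\bullet(F_v)$.
\end{prop}

\begin{proof}
By Lemma \ref{local}, the pairing of $J(h'\phi_v)$ with $W$ is a constant times $(h\LL_vW)(b_v)$. This involves only finitely many values of $W$. Hence $J(h'\phi_v)$ is supported on finitely many double cosets $U(F_v)\varpi_v^\chi K_v$.

Fix $g$. The function $z\mapsto J_z(h'\phi_v)(g)$ is continuous on $F_v^r$, and by \eqref{equiv} its restriction to $(F_v^\times)^r$ has compact support. It therefore vanishes off $(F_v^\times)^r$.

By Fourier inversion and \eqref{equiv}, $h'\phi_v$ is supported on finitely many sets
\[
(T^0U)(F_v)\,\varpi_v^\chi K_v=\bigcup_tS(F_v)\,u_t\varpi_v^\chi K_v ,
\]
and within each of them $t$ is bounded on the support. The group $S$ is split solvable, so $X^\bullet(F_v)=x_0G(F_v)$. Thus there is a compact subset of $X^\bullet(F_v)$ outside which $\Phi_h$ vanishes on $X^\bullet(F_v)$. The complement of this subset in $X(F_v)$ is open. By Proposition \ref{dense} and local constancy, $\Phi_h$ vanishes on all of it.
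\end{proof}

\subsection{The theta series: proof of (a)}
Let $\phi=\prod_v\phi_v$, define $J_z\phi$ by the adelic integral, and put
\begin{equation}\label{poincare}
\WW(g)=\Delta^{-\uu/4-r/2}\sum_{\gamma\in U_F\backslash G_F}J\phi(\gamma g).
\end{equation}
Let $b=\check\nu(\partial^{-1})=\zeta a_0$. The function $J\phi$ is supported on the double cosets of the elements $b\varpi^D$, where $D=(\chi_v)$ runs over $\check C$-valued divisors. Only finitely many $D$ have a given value of $|\kappa(\varpi^D)|$, and each double coset is compact modulo $U_F$. So the sum \eqref{poincare} is finite for each $g$.

Let $f$ be compactly supported. We unfold, using $\mathrm{vol}(U_F\backslash U_{\mathbb A})=\Delta^{\uu/2}$, Lemma \ref{local}, and $|(\kappa/2-\rho)(b)|=\Delta^{r/2-a}$:
\begin{equation}\label{unfold}
\int_{[G]}\WW f=\Delta^{\uu/4-r/2}\int_{U_{\mathbb A}\backslash G_{\mathbb A}}J\phi\cdot W_f=\Delta^{\uu/4-a}(\LL W_f)(b)=\ww(\zeta\LL f).
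\end{equation}
Comparing with \eqref{Wdef} gives $\WW=\WW_{\check X}$.

Let $h$ be a denominator. By Proposition \ref{kill}, only $X^\bullet(F)=S_F\backslash G_F$ contributes to $h'\theta_X$. We have $\dim G-\dim X=\uu$, and Poisson summation on $U^0_F\backslash U_F=F^r$ gives
\begin{equation}\label{poisson}
h'\theta_X(g)=\Delta^{-\uu/4-r/2}\sum_{\gamma\in T^0_FU_F\backslash G_F}\ \sum_{z\in F^r}J_z(h'\phi)(\gamma g).
\end{equation}
By Proposition \ref{kill} again, only $z\in(F^\times)^r$ contribute. For these, \eqref{equiv} and the product formula turn the summand into $J(h'\phi)(\tau_z\gamma g)$. As $\tau_z$ runs through $T^0_F$, the right side of \eqref{poisson} equals $h'\WW(g)$. This proves (a).

\subsection{Denominators: proof of (b)}
Generate $\CC[\check X]$ by finitely many $\check T$-weight vectors of positive degree. Those not fixed by $A\cdot\kappa(q_v^{-1/2})$ cut out its fixed locus, which is the vertex. So $\CC[\check X]$ is a finite graded module over the polynomial ring on these generators. Let $\mu_j$ be their weights. A finite $\check T$-equivariant free resolution shows that
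\[
\hat\LL_v\cdot\prod_j\big(1-q_v^{-\pr{\kappa}{\mu_j}/2}e^{\mu_j}\big)\in\CC[\check T].
\]
Hence the ideal $\{p\in\CC[\check T]:p\hat\LL_v\in\CC[\check T]\}$ does not vanish at $A$. It is stable under the Weyl group, so it has an element that is nonzero on the whole Weyl orbit of $A$. Take $\hat h$ to be the product of the Weyl conjugates of that element.

\subsection{Comparison with the spectral period: proof of (c) and (d)}
Let $f$ be an automorphic form. Unfolding \eqref{poincare} with absolute values bounds the integral of $|\WW(g)f_s(gx)|$ by a constant times
\[
\sum_D|(\kappa/2-\rho)(\varpi^D)|\;|\kappa(\varpi^D)|^{\mathrm{Re}(s)}\sup_{u\in U_{\mathbb A}}|f(ub\varpi^Dx)| .
\]
Since $\kappa>0$ on $\check C\smallsetminus0$, the degree $d=\sum_v\deg(v)\pr{\kappa}{\chi_v}$ is comparable with $\sum_v\deg(v)\|\chi_v\|$. So the number of $D$ of degree $d$, the first factor, and (by moderate growth) the supremum all grow at most exponentially in $d$, at a rate independent of $x$. The middle factor is $q^{-d\,\mathrm{Re}(s)}$. Therefore, for large $\mathrm{Re}(s)$, the function $\WW$ is integrable against all translates of $f_s$, and \eqref{unfold} holds for $f_s$.

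Fix $v$. For large $\mathrm{Re}(s)$ the element $A_v\cdot\kappa(q_v^{-s-1/2})$ contracts $\check X$ to its vertex. By (b) there is a denominator with $\hat h(f_s)\ne0$, and by (a),
\[
\int^{\mathrm{reg}}\theta_Xf_s=\int_{[G]}\WW f_s=\zz_{f_s}(2\check\nu-2\check\rho)\,\ww(f)\prod_v\sum_{\chi\in\check C}q_v^{-(s+1/2)\pr\kappa\chi}s_\chi(A_v).
\]
By Proposition \ref{functions}, this Euler product is the one in $L_{\check X}(f_s)$. Multiplying by $\zz_{f_s}(\check\kappa)$ turns the first factor into $\zz_{f_s}(\check\eta)$. Finally,
\[
\dim\check X-\pr{\kappa}{\check\eta}=\dim B-\pr{\kappa}{\check\kappa}-2r=\delta .
\]
This proves (c).

For (d), note that when $\mathring X=X^\bullet$ the formula \eqref{poisson} also holds with $h=1$. The sum over $\gamma$ is finite, because $T^0U$ is the stabilizer of $(v_\lambda)_{\lambda\in I}$ and a nonzero term forces every $(\gamma g)^{-1}v_\lambda$ to be integral. So $\theta_X-\WW$ is the contribution of those $z$ that have a vanishing coordinate. Group these $z$ by their set of vanishing coordinates. By \eqref{equiv}, the sum of $J_z\phi$ over each group is left invariant under $T^0_FU_F$ and under the adelic points of the unipotent radical of a proper standard parabolic subgroup. Hence $\theta_X-\WW$ is orthogonal to compactly supported cuspidal functions. The restriction of $f_s$ to a fiber of the degree map is such a function, and $\WW f_s$ is integrable. This proves (d) and completes the proof of Theorem \ref{main}. \qed

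\section{A converse}

Suppose that $G$ has one-dimensional center and that $\uu\ge3$. Let $\check\nu\in X_*(T)$ pair to $1$ with all simple roots, and let $\nu\in X^*(T)$ pair to $1$ with all simple coroots. We assume no relation between them. With $r=1$, put $S=\check\nu(\Gm)U^0$ and $\check S=\nu^*(\Gm)\check U^0$.

\begin{thm}\label{converse}
Let $(X,\check\kappa,\eta)$ and $(\check X,\kappa,\check\eta)$ be conical spaces with open orbits $S\backslash G$ and $\check S\backslash\check G$, and suppose $\pr{\kappa}{\check\kappa}>0$. They are numerically dual if and only if $\pr{\nu}{\check\nu}=1$ and they are the spaces attached to a polar datum $(\nu,\check\nu,\sigma,\check\sigma,\kappa,\check\kappa)$.
\end{thm}

The sign condition says that the cuspidal period integrals and the Euler products converge for twists in the same direction. The proof tests duality on Eisenstein series, so it uses Definition \ref{dual} in full.

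\begin{proof}
One implication is Theorem \ref{main}. Assume that $X$ and $\check X$ are numerically dual.

\emph{Step 1: integral points.} The torus $T$ has a dense free orbit on $S\backslash B$, and $X$ is normal and affine. Hence $\Q[X]=\bigoplus_{\lambda\in C}V_\lambda^*$ for a full-dimensional rational polyhedral cone $C$ of relevant weights, and $C$ determines $X$. Similarly write $\Q[\check X]=\bigoplus_{\chi\in\check C}V_\chi$. Let $\EE$ be the cone of dominant real coweights that are nonpositive on $C$.

We argue as in \cite[Proposition 5.5]{CV}. The variety $X$ is the closure of the orbit of the tuple of $S$-fixed vectors in the $V_\lambda$, for $\lambda$ running through generators of the monoid of weights in $C$. In the model of Lemma \ref{relevant}, the $\lambda$-component of $x_0u_t\varpi^\chi$ is the polynomial
\[
\varpi^{-\pr\lambda\chi}\Big(\sum_\alpha\varpi^{\pr\alpha\chi}u_\alpha-t\Big)^{\pr{\lambda}{\check\nu}} .
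\]
Let $m$ be the minimum of $v(t)$ and the $\pr\alpha\chi$. By Gauss's lemma the polynomial is integral exactly when $\pr{\lambda}{\chi-m\check\nu}\le0$. Any two models agree outside finitely many characteristics. So, outside finitely many characteristics,
\begin{equation}\label{crit}
x_0u_t\varpi^\chi\text{ is integral}\iff\chi-m\check\nu\in\EE .
\end{equation}

The same computation applies over $\CC((\varpi))$. Let $\lambda$ be relevant and nonpositive on $\EE$. By the Iwasawa decomposition, the functions in $V_\lambda^*$ are integral on every arc of $X$ whose generic point lies in $X^\bullet$. By normality they are regular on $X$. Thus
\begin{equation}\label{Cfrom}
C=\{\lambda\text{ relevant}:\pr\lambda\EE\le0\}.
\end{equation}

For a coweight $\chi\in\EE+\Z\check\nu$, let $n(\chi)$ be the least integer $n$ with $\chi-n\check\nu\in\EE$. Since $\check\nu\ge0$ on $C$, the integers $n$ with this property form the interval from $n(\chi)$ to $\min_\alpha\pr\alpha\chi$. So \eqref{crit} holds exactly when $\chi\in\EE+\Z\check\nu$ and $v(t)\ge n(\chi)$. We have $n(0)=0$ and $n(\chi+\check\nu)=n(\chi)+1$. Let $\Xi$ be the set of $\chi\in\EE+\Z\check\nu$ with $n(\chi)\ge0$.

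\emph{Step 2: positivity.} Let $\lambda$ be interior to $C$, and let $\bar\lambda$ be its average over the Weyl group. Since $X$ is conical, $\pr{\bar\lambda}{\check\kappa}<0$, so $\bar\lambda$ is a negative multiple of $\kappa$. For nonzero $\mu\in\EE$ we have $\pr{\bar\lambda}{\mu}\le\pr\lambda\mu<0$. Relevance gives
\[
\pr{\bar\lambda}{\check\nu}=\pr{\lambda}{\check\nu-\check\rho}\le(1-a)\pr{\lambda}{\check\nu}<0 .
\]
Hence $\kappa$ is positive, away from the origin, on the cone $\EE+\R_+\check\nu\supset\Xi$.

\emph{Step 3: the period.} Define $\phi$, $J_z$ and $\WW$ as in \S\ref{unfolding}. The existence of the eigenform gives $\pr{\eta}{\check\nu}=2a-1$. By Step 1,
\[
J\phi(b)=\Delta^{a+1/2},\qquad J\phi_v(b_v\varpi_v^\chi)=J\phi_v(b_v)\,\mathbf 1_\Xi(\chi)\,q_v^{-\pr\eta\chi/2-n(\chi)} .
\]
By Step 2, the finiteness and convergence arguments of \S\ref{unfolding} apply to $\WW$. Poisson summation expresses $\theta_X-\WW$ as a multiple of $\sum_{\gamma\in T^0_FU_F\backslash G_F}J_0\phi(\gamma g)$. This sum is finite, because those defining $\theta_X$ and $\WW$ are.

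The function $J_0\phi_v$ is left $U(F_v)$-invariant, and replacing $\chi$ by $\chi+\check\nu$ multiplies $q_v^{\pr\rho\chi}J_0\phi_v(\varpi_v^\chi)$ by $q_v^{-1/2}$. By the definition of the Satake transform, it is killed by $h'$ when $\hat h=\prod_w(1-q_v^{-1/2}e^{w\check\nu})$, the product being over the Weyl group. Moreover $\hat h(f_s)\to1$ as $\mathrm{Re}(s)\to\infty$. Unfolding as in \eqref{unfold}, we get
\begin{equation}\label{general}
\int^{\mathrm{reg}}\theta_Xf_s=\zz_{f_s}(2\check\nu-2\check\rho)\,\ww(f)\prod_v\sum_{\chi\in\Xi}q_v^{\pr{\rho-\eta/2-s\kappa}{\chi}-n(\chi)}s_\chi(A_v).
\end{equation}

\emph{Step 4: comparison on $\mathbf P^1$.} Take the curve $\mathbf P^1$, so that $\Delta=q^{-2}$. For $A$ in a nonempty open subset of $\check T(\CC)$ there is a convergent Eisenstein series $f$ with $A_v=A^{\deg v}$. By \cite{CS}, $\ww(f)$ is a nonzero multiple of an absolutely convergent product of nonzero local factors, so $\ww(f)\ne0$.

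Insert \eqref{general} into \eqref{identity} and let $s\to+\infty$. Both Euler products tend to $1$. The exponential factors in $s$ must therefore agree, which gives $\check\eta=\check\kappa+2\check\nu-2\check\rho$, and then the two Euler products are equal. Symmetrically, $\eta=\kappa+2\nu^*-2\rho=\kappa+2\rho-2\nu$.

We claim that for all admissible $q$ and all dominant $\chi$,
\begin{equation}\label{match}
\mathbf 1_\Xi(\chi)\,q^{\pr\nu\chi-n(\chi)}=\mathbf 1_{\check C}(\chi).
\end{equation}
Suppose this is known when $\pr\kappa\chi<d$. The coefficient of $q^{-d(s+1/2)}$ in the difference of the Euler products then comes only from the $q+1$ places of degree one. It equals $q+1$ times the sum, over $\chi$ of degree $d$, of $s_\chi(A)$ multiplied by the difference of the two sides of \eqref{match}. The $s_\chi$ are linearly independent, so the claim follows by induction on $d$.

\emph{Step 5: the datum.} By \eqref{match}, $\Xi$ is the set of lattice points of $\check C$, and $n(\chi)=\pr\nu\chi$ on $\Xi$. Taking $\chi=\check\nu$ gives $\pr{\nu}{\check\nu}=1$. Consequently $n(\chi)=\pr\nu\chi$ wherever $n$ is defined. Put $\sigma=C\cap\check\nu^\perp$ and $\check\sigma=\check C\cap\nu^\perp$. By the definition of $n$,
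\[
\check\sigma=\EE\cap\nu^\perp,\qquad\EE\subset\check\sigma-\R_+\check\nu,\qquad\check C=\check\sigma+\R_+\check\nu .
\]
A relevant weight has the form $j\nu+\lambda'$ with $j\ge0$ and $\lambda'\in M^+$. It is nonpositive on $\EE$ exactly when $\lambda'\in\check\sigma^\flat$. So \eqref{Cfrom} gives $C=\sigma+\R_+\nu$ and $\sigma=\check\sigma^\flat$. Also $\pr{\kappa}{\check\nu}=\pr{\eta-2\rho+2\nu}{\check\nu}=1$.

Exchanging the two sides gives $\check\sigma=\sigma^\flat$ and $\pr{\nu}{\check\kappa}=-1$. The inequalities of Definition \ref{datum}(ii) hold because both spaces are conical. We have therefore found a polar datum, and by Proposition \ref{functions} its spaces are $X$ and $\check X$.
\end{proof}

\end{document}
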